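\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\U{\mathcal{U}}
\def\P{\mathcal{P}}
\def\Fin{\mathrm{Fin}}
\def\FS{\mathrm{FS}}

\begin{document}

\title{$C$-sets without polynomial progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Central Sets Theorem} describes a rich linear structure that is present in every central set of natural numbers. The sets satisfying its conclusion are called \emph{$C$-sets}, and those satisfying its one-step version are called \emph{$J$-sets}. Central sets also contain all polynomial progressions, and it has been asked whether the same holds for $J$-sets. We show that the answer is negative even for $C$-sets: there is a $C$-set in which no two distinct elements differ by a square, and a type of polynomial progression occurs in every $C$-set only if it is linear. More generally, for every $d$ the polynomial Central Sets Theorem of degree $d$ does not yield the progression $x,\,x+y,\,x+y^{d+1}$, and all degrees together do not yield two elements that differ by a shifted prime. These results follow from an exact criterion for when every translate of a family of difference patterns can be avoided by a $C$-set. We thereby answer questions posed or recorded by Goswami, Luperi Baglini and Patra.
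\end{abstract}

\maketitle

\section*{Introduction}

Van der Waerden's Theorem has been strengthened in two different directions. The first is H.~Furstenberg's \emph{Central Sets Theorem} \cite{fu} of 1981, which combines it with Hindman's Theorem and implies Rado's Theorem. The second is the \emph{Polynomial van der Waerden Theorem} of V.~Bergelson and A.~Leibman \cite{bl} of 1996: ``If $P_1,\ldots,P_k$ are integer polynomials without constant term, then every finite coloring of $\N$ has a monochromatic pattern $x,x+P_1(y),\ldots,x+P_k(y)$ with $y\neq0$.'' Every central set satisfies the conclusions of both theorems.

It is natural to ask whether the first conclusion implies the second. The Central Sets Theorem applies to arbitrary sequences, and so it does have nonlinear consequences. For instance, it produces solutions to $x-y=zw$. In their work on its polynomial extension, S.~Goswami, L.~Luperi Baglini and S.K.~Patra \cite{glp} record, as a problem that had already been open for some years, the question of whether all $J$-sets contain polynomial progressions. They also ask whether every $J$-set has the polynomial version of the $J$-property.

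We give a negative answer to both questions, already for $C$-sets and for the simplest nonlinear progression $x,\,x+y^2$. We then determine which polynomial progressions occur in all $C$-sets, and we show that the polynomial Central Sets Theorem gains strength with each degree. All these examples come from a single construction, whose only Ramsey-theoretic ingredient is Hindman's Theorem.

Section 1 presents the problem and the earlier work. Section 2 states the results on polynomial progressions. In Section 3 we introduce sparse patterns, state the Main Theorem, and deduce those results from it. There we also treat combinatorially rich sets. Section 4 collects the facts on finite unions and ultrafilters that we use, and Section 5 proves the Main Theorem, after a simple special case. Section 6 lists some open questions.

\section{The context}

\begin{notation}
We let $\N=\{1,2,\ldots\}$, and $\Fin(X)$ is the family of nonempty finite subsets of $X$. For $H,K\in\Fin(\N)$ we write $H<K$ if $\max H<\min K$, and $N<K$ if $N<\min K$. If $f$ is a sequence of integers or of integer vectors, then
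$$f(H):=\sum_{t\in H}f(t).$$
The set of all these sums is denoted $\FS(f)$ and is called an \emph{IP-set}. We use the notation $\FS$ for finite sequences as well.
\end{notation}

A set is \emph{central} if it belongs to a minimal idempotent ultrafilter on $\N$ (see \cite{bh,hs}). D.~De, N.~Hindman and D.~Strauss \cite{dhs} gave Furstenberg's theorem the following form.

\begin{itemize}
\item
\textbf{Central Sets Theorem.}
\emph{If $A\subseteq\N$ is central, there are maps $\alpha:\Fin(\N^\N)\to\N$ and $H:\Fin(\N^\N)\to\Fin(\N)$ such that $H(G)<H(F)$ whenever $G\subsetneq F$, and
$$\sum_{i=1}^r\bigl(\alpha(G_i)+f_i(H(G_i))\bigr)\in A$$
whenever $G_1\subsetneq\ldots\subsetneq G_r$ and $f_i\in G_i$ for each $i$.}
\end{itemize}

A set $A$ with this property is a \emph{$C$-set}. A set $A$ is a \emph{$J$-set} if for every $F\in\Fin(\N^\N)$ there are $a\in\N$ and $H\in\Fin(\N)$ with $a+f(H)\in A$ for all $f\in F$. Every $C$-set is a $J$-set.

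The class of $C$-sets is known to be larger than that of central sets. M.~Beiglb\"ock, V.~Bergelson, T.~Downarowicz and A.~Fish \cite{bbdf} extended the Central Sets Theorem to $D$-sets. These have positive upper Banach density, and so they contain polynomial progressions by the polynomial Szemer\'edi theorem \cite{bl}. The result closest to ours is N.~Hindman's construction \cite{hi09} of a $C$-set of Banach density zero. It shows that density theorems do not apply to all $C$-sets, but it does not decide whether their conclusions hold there.

Polynomial forms of the Central Sets Theorem were obtained by V.~Bergelson, J.H.~Johnson and J.~Moreira \cite{bjm}, and then in \cite{glp}. The latter paper considers \emph{$J_p$-sets}, whose definition is recalled in the next section, and \emph{PP-rich} sets, which are the sets containing polynomial progressions of every type. Every $J_p$-set is PP-rich. Questions 4.4--4.6 of \cite{glp} (in the numbering of the arXiv version) are the following.

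\begin{itemize}
\item[(Q1)] Is there a $J$-set that is not a $J_p$-set?
\item[(Q2)] Is every $J$-set PP-rich?
\item[(Q3)] Is every PP-rich set a $J_p$-set?
\end{itemize}

The next statement, a particular case of Theorem \ref{linear}, settles (Q1) and (Q2).

\begin{itemize}
\item
\textbf{A $C$-set without square differences.}
\emph{There is a $C$-set $A\subseteq\N$ such that $x'-x$ is not a square for any $x<x'$ in $A$.}
\end{itemize}

Question (Q3) is easier, and Proposition \ref{pprich} answers it negatively.

\section{Polynomial progressions in $C$-sets}

For $d\in\N\cup\{\infty\}$, let $\P_d$ be the set of polynomials $P\in\Z[y]$ of degree at most $d$ with $P(0)=0$. The zero polynomial is included. We grade the properties studied in \cite{glp} by degree.

\begin{definition}\label{def-Cd}
Let $A\subseteq\N$.
\begin{enumerate}
\item
$A$ is a \emph{$J^d$-set} if for all $T\in\Fin(\P_d)$ and $F\in\Fin(\N^\N)$ there are $a\in\N$ and $H\in\Fin(\N)$ such that $a+P(f(H))\in A$ for all $P\in T$ and $f\in F$.
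\item
$A$ is a \emph{$C^d$-set} if for every $T\in\Fin(\P_d)$ there are maps $\alpha:\Fin(\N^\N)\to\N$ and $H:\Fin(\N^\N)\to\Fin(\N)$ such that $H(G)<H(F)$ whenever $G\subsetneq F$, and
$$\sum_{i=1}^r\alpha(G_i)+P\Bigl(\sum_{i=1}^r f_i(H(G_i))\Bigr)\in A$$
whenever $P\in T$, $G_1\subsetneq\ldots\subsetneq G_r$, and $f_i\in G_i$ for each $i$.
\end{enumerate}
\end{definition}

Thus the $J_p$-sets correspond to $d=\infty$, and the polynomial Central Sets Theorem of \cite{glp} is the property in (2) for $d=\infty$. Every $C^d$-set is both a $J^d$-set (take $r=1$) and a $C$-set (take $T=\{y\}$).

\begin{remark}\label{J1}
The $J^1$-sets are exactly the $J$-sets. Indeed, given finitely many sequences $cf$ with $c\in\Z$ and $f\in\N^\N$, choose $g\in\N^\N$ so that all the sequences $g+cf$ are positive. Apply the $J$-property to these, and replace $a$ by $a+g(H)$.
\end{remark}

A \emph{progression of type} $(P_1,\ldots,P_k)$ is a set
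$$\{x,\,x+P_1(y),\,\ldots,\,x+P_k(y)\}$$
where $x,y\in\Z$ and not all the numbers $P_i(y)$ are zero.

\begin{theorem}\label{linear}
Let $P_1,\ldots,P_k\in\P_\infty$ be not all zero. The following are equivalent.
\begin{enumerate}
\item Every $J$-set contains a progression of type $(P_1,\ldots,P_k)$.
\item Every $C$-set contains a progression of type $(P_1,\ldots,P_k)$.
\item All the $P_i$ have degree at most $1$.
\end{enumerate}
\end{theorem}

A similar separation occurs in every degree.

\begin{theorem}\label{hierarchy}
Let $d\in\N$, and let $P_1,\ldots,P_k\in\P_\infty$ with $P_1(y)=y$. The following are equivalent.
\begin{enumerate}
\item Every $J^d$-set contains a progression of type $(P_1,\ldots,P_k)$.
\item Every $C^d$-set contains a progression of type $(P_1,\ldots,P_k)$.
\item All the $P_i$ have degree at most $d$.
\end{enumerate}
In particular, there is a $C^d$-set that is not a $J^{d+1}$-set.
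\end{theorem}

A.~S\'ark\"ozy \cite{sa} proved that every set of positive upper Banach density, and hence every central set, has two elements whose difference is $p-1$ for a prime $p$. Even the full polynomial Central Sets Theorem does not imply this property.

\begin{theorem}\label{primes}
There is a $C^\infty$-set in which no two elements differ by $p-1$ or by $p+1$, for any prime $p$. In particular, this set has Banach density zero.
\end{theorem}

These three theorems are proved in \S\ref{sec-examples}. We end this section with (Q3). Its linear analogue was answered by N.~Hindman and J.H.~Johnson \cite[Lemma 4.3]{hj}. We use the following standard observation.

\begin{lemma}\label{syndetic}
If $A$ is a $J$-set, then $(A-A)\cap\N$ has bounded gaps.
\end{lemma}

\begin{proof}
The $J$-property for $\{f,2f\}$ shows that $A-A$ meets $\FS(f)$ for every $f\in\N^\N$. A set containing arbitrarily long intervals contains an IP-set, so it cannot be disjoint from $A-A$.
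\end{proof}

\begin{proposition}\label{pprich}
There is a PP-rich set that is not a $J$-set.
\end{proposition}

\begin{proof}
Enumerate as $T_1,T_2,\ldots$ the finite subsets of $\P_\infty$ that contain $0$. We define sets $B_n=\{x_n+P(y_n)\mid P\in T_n\}$ recursively. Let $M_n$ be the largest element of $B_1\cup\ldots\cup B_{n-1}$, with $M_1=0$. Choose $y_n\in\N$ so that $|P(y_n)-Q(y_n)|>M_n+n$ for all distinct $P,Q\in T_n$. Then choose $x_n$ so that $\min B_n>2M_n+n$. The set $A=\bigcup_nB_n$ is PP-rich, and $A-A$ misses every interval $(M_n,M_n+n]$. Now apply Lemma \ref{syndetic}.
\end{proof}

\section{Sparse patterns}

\subsection{The Main Theorem}

For $\mathbf x=(x_0,\ldots,x_k)\in\Z^{k+1}$, put
$$\delta(\mathbf x):=(x_1-x_0,\ldots,x_k-x_0)\in\Z^k.$$
We regard a set $D\subseteq\Z^k$ as a family of patterns up to translation.

\begin{definition}
A set $X\subseteq\Z$ \emph{avoids} $D\subseteq\Z^k$ if there is no $\mathbf x\in X^{k+1}$ with $\delta(\mathbf x)\in D\setminus\{0\}$.
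\end{definition}

\begin{definition}\label{def-sparse}
A \emph{$d$-system} in $\Z^k$ is a map $u:\Fin(\N)\to\Z^k$ of the form
$$u(H)=\delta\bigl(P_0(f_0(H)),\ldots,P_k(f_k(H))\bigr),$$
where $P_i\in\P_d$ and $f_i\in\N^\N$. A set $D\subseteq\Z^k$ is \emph{$d$-sparse} if for every $c\in\Z^k$ and every $d$-system $u$ in $\Z^k$ there is $H\in\Fin(\N)$ such that
$$u(H)=0\quad\text{or}\quad c+u(H)\notin D.$$
\end{definition}

Subsets and translates of $d$-sparse sets are $d$-sparse. The $1$-systems are exactly the maps $H\mapsto v(H)$, where $v$ is any sequence in $\Z^k$. So $D$ is $1$-sparse if and only if no set $(D-c)\setminus\{0\}$ contains an IP-set.

If $u$ is a $d$-system and $H_1<H_2<\ldots$, then $G\mapsto u(\bigcup_{j\in G}H_j)$ is again a $d$-system, given by the sequences $j\mapsto f_i(H_j)$. We call it a \emph{subsystem} of $u$.

\begin{theorem}[Main Theorem]\label{main}
Let $d\in\N\cup\{\infty\}$, and let $D_j\subseteq\Z^{k_j}$ be $d$-sparse for $j=0,1,2,\ldots$ Then there are $C^d$-sets $A_0\supseteq A_1\supseteq A_2\supseteq\ldots$ such that:
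\begin{enumerate}
\item $A_m$ avoids $D_0,\ldots,D_m$.
\item For every $m$ and every $x\in A_m$ there is $n$ with $x+A_n\subseteq A_m$.
\item For every $S\in\Fin(\Z)$ that avoids $D_0$ there is $a\in\N$ with $a+S\subseteq A_0$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec-proof}. Sparseness is exactly the right hypothesis, in the following sense.

\begin{corollary}\label{criterion}
For $D\subseteq\Z^k$ and $d\in\N\cup\{\infty\}$, the following are equivalent.
\begin{enumerate}
\item $D$ is $d$-sparse.
\item For every $c\in\Z^k$, some $C^d$-set avoids $D-c$.
\item For every $c\in\Z^k$, some $J^d$-set avoids $D-c$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(1)\Rightarrow(2)$, apply the Main Theorem with every $D_j=D-c$. The implication $(2)\Rightarrow(3)$ is clear. If (1) fails, there are $c$ and a $d$-system $u$, given by some $P_i$ and $f_i$, with $u(H)\in(D-c)\setminus\{0\}$ for all $H$. Any $J^d$-set contains the numbers $x_i=a+P_i(f_i(H))$, $0\le i\le k$, for some $a$ and $H$. Since $\delta(\mathbf x)=u(H)$, that set does not avoid $D-c$.
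\end{proof}

\begin{remark}\label{bohr}
It would not be enough to impose the condition of Definition \ref{def-sparse} for $c=0$ only. Let $\theta$ be irrational, let $\|\cdot\|$ be the distance to the nearest integer, and put $D=\{n\in\Z\mid\|n^2\theta\|\ge 1/24\}$. It is classical that $D$ contains no IP-set (see \cite{fu}). Nevertheless, no $J$-set avoids $D$.

Indeed, suppose that a $J$-set $A$ does. The identity
$$2(x-x')(y-y')=(x-y')^2+(x'-y)^2-(x-y)^2-(x'-y')^2$$
gives $\|2mn\theta\|<1/6$ for all $m,n\in A-A$. Take distinct $m_1,\ldots,m_r\in A-A$, and let $g(n)=\sum_{j\le r}e^{4\pi i m_jn\theta}$. The mean value of $|g|^2$ on $\N$ is $r$, while $|g|\ge r/2$ on $A-A$. Hence $(A-A)\cap\N$ has upper density at most $4/r$ for every $r$, against Lemma \ref{syndetic}.
\end{remark}

\subsection{Examples of sparse patterns}\label{sec-examples}

We give three sources of sparseness: growth, algebraic equations, and divisibility.

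\begin{example}\label{ex-gaps}
Let $\gamma:\N\to\Z^k$, and assume that some coordinate $\gamma_i$ is eventually monotone, with $|\gamma_i(y+1)-\gamma_i(y)|\to\infty$. Then $D=\gamma(\N)$ is $1$-sparse.

Suppose that $c+v(H)\in D$ for all $H$, where $v$ is a sequence in $\Z^k$. We claim that for some $t$ the vectors $v(K)$ with $t<K$ take only finitely many values. If the $i$-th coordinate of $v$ is identically zero, this holds because $\gamma_i$ takes the value $c_i$ finitely often. Otherwise, choose $t$ so that the $i$-th coordinate $w$ of $v(t)$ is nonzero. For $t<K$ there are $y,y'$ with
$$\gamma(y)=c+v(K)\quad\text{and}\quad\gamma(y')=c+v(K)+v(t).$$
The equation $\gamma_i(y')-\gamma_i(y)=w$ has finitely many solutions, and the claim follows. Thus two of the vectors $v(\{t+1,\ldots,t+n\})$ coincide, and subtracting them gives an interval $H$ with $v(H)=0$.

This example covers the squares, the values of any polynomial of degree at least $2$, and the numbers $\lfloor y^\theta\rfloor$ for any real $\theta>1$.
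\end{example}

For higher degrees we use the following elementary description of the polynomials that vanish on an IP-set. If $v$ is a sequence in $\Z^s$, the $\Q$-spans of its tails $\{v(t)\mid t\ge m\}$ decrease with $m$, and so they are eventually equal to a subspace $L(v)$. Note that $v(t)\in L(v)$ for all large $t$.

\begin{lemma}\label{span}
Let $R\in\Q[z_1,\ldots,z_s]$ and $N\in\N$. If $R(v(H))=0$ whenever $N<H$, then $R$ vanishes on $L(v)$.
\end{lemma}

\begin{proof}
Suppose that the restriction of $R$ to $L=L(v)$ is a nonzero polynomial of degree $e$. Since $R(v(t))=0$ and $v(t)\in L$ for large $t$, we have $e\ge1$. Choose $N<I_0<\ldots<I_e$ in $\Fin(\N)$ such that each set $V_j=\{v(t)\mid t\in I_j\}$ spans $L$. For $w_0,\ldots,w_e\in L$, the iterated difference
$$B(w_1,\ldots,w_e):=\sum_{E\subseteq\{1,\ldots,e\}}(-1)^{e-|E|}R\Bigl(w_0+\sum_{j\in E}w_j\Bigr)$$
does not depend on $w_0$ and is multilinear. Moreover, $B(w,\ldots,w)/e!$ is the leading homogeneous part of $R|_L$. If $w_j\in V_j$ for all $j$, every term of the sum vanishes by hypothesis. By multilinearity $B=0$, a contradiction.
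\end{proof}

Every $d$-system in $\Z^k$ can be written as $u(H)=\Phi(v(H))$, where $v=(f_0,\ldots,f_k)$ and $\Phi$ is a polynomial map of degree at most $d$ with integer coefficients and $\Phi(0)=0$.

\begin{example}\label{ex-algebraic}
Let $X\subseteq\Q^k$ be the set of common zeros of a family of rational polynomials. Assume that every polynomial map $\Q\to\Q^k$ of degree at most $d$ with image in $X$ is constant. Then $X\cap\Z^k$ is $d$-sparse.

Indeed, suppose that $c+\Phi(v(H))\in X$ for all $H$. Lemma \ref{span} gives $c+\Phi(L(v))\subseteq X$. For large $t$, the map $z\mapsto c+\Phi(z\,v(t))$ therefore has its image in $X$, and so it is constant. Hence $u(\{t\})=\Phi(v(t))=\Phi(0)=0$.
\end{example}

\begin{example}\label{ex-primes}
The set of primes is $\infty$-sparse.

Suppose that $c+\Phi(v(H))$ is prime for all $H$. Every tail of $v$ has a block of consecutive terms whose sum is zero modulo any prescribed integer. So, after passing to a subsystem, we may assume that $v(t)\equiv0\pmod{t!}$ for all $t$. Fix $t$ with $v(t)\in L(v)$, and let $q$ be the prime $c+\Phi(v(t))$.

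If $\max\{t,q\}<K$, then $v(K)\equiv 0\pmod q$. The prime $c+\Phi(v(t)+v(K))$ is then divisible by $q$, and so it equals $q$. By Lemma \ref{span}, the polynomial $z\mapsto\Phi(v(t)+z)-\Phi(v(t))$ vanishes on $L(v)$. Taking $z=-v(t)$ gives $u(\{t\})=\Phi(v(t))=0$.
\end{example}

We can now deduce the theorems of Section 2.

\begin{proof}[Proof of Theorems \ref{linear} and \ref{hierarchy}]
In the case of Theorem \ref{linear}, put $d=1$ and recall Remark \ref{J1}. In both theorems $(1)\Rightarrow(2)$ is clear. For $(3)\Rightarrow(1)$, apply the $J^d$-property to $T=\{0,P_1,\ldots,P_k\}$ and the constant sequence $1$. This gives a progression with $y=|H|\neq0$. It remains to show that (2) fails if some $P_i$ has degree greater than $d$.

For Theorem \ref{linear}, the two sets
$$D_\pm=\{(P_1(\pm y),\ldots,P_k(\pm y))\mid y\in\N\}$$
are $1$-sparse by Example \ref{ex-gaps}. The Main Theorem gives a $C$-set that avoids both.

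For Theorem \ref{hierarchy}, consider the algebraic set
$$X=\{(y,P_2(y),\ldots,P_k(y))\mid y\in\Q\}.$$
A nonconstant polynomial map $\gamma:\Q\to X$ has $\gamma_1$ nonconstant, and then $\gamma_i=P_i\circ\gamma_1$ has degree greater than $d$. So $X\cap\Z^k$ is $d$-sparse by Example \ref{ex-algebraic}, and some $C^d$-set avoids it. The last assertion of the theorem is the case $(y,y^{d+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
By Example \ref{ex-primes}, the sets $\{p-1\mid p\text{ prime}\}$ and $\{p+1\mid p\text{ prime}\}$ are $\infty$-sparse. Apply the Main Theorem.
\end{proof}

\subsection{Combinatorially rich sets}

V.~Bergelson and D.~Glasscock \cite{bg} introduced a uniform version of the $J$-property. A set $A\subseteq\N$ is \emph{combinatorially rich} if for every $q$ there is $r$ with the following property: for all $f_1,\ldots,f_q\in\N^\N$ there are $a\in\N$ and a nonempty $H\subseteq\{1,\ldots,r\}$ such that $a+f_i(H)\in A$ for all $i$.

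\begin{theorem}\label{CR}
Let $D\subseteq\Z^k$ be $1$-sparse. The following are equivalent.
\begin{enumerate}
\item Some combinatorially rich $C$-set avoids $D$.
\item Some combinatorially rich set avoids $D$.
\item For some $r$, the set $D\setminus\{0\}$ contains no $\FS(v(1),\ldots,v(r))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear. Let $A$ be as in (2), and let $r$ correspond to $q=k+1$. Given $v(1),\ldots,v(r)\in\Z^k$, choose $f_0,\ldots,f_k\in\N^\N$ with $\delta(f_0(t),\ldots,f_k(t))=v(t)$ for $t\le r$. Then $v(H)\in\delta(A^{k+1})$ for some nonempty $H\subseteq\{1,\ldots,r\}$, and so $v(H)\notin D\setminus\{0\}$. This proves (3).

Now assume (3), and let $A_0$ be given by the Main Theorem with all $D_j=D$. Fix $q$. Let $M$ be given by the finite version of Hindman's Theorem (see Section \ref{sec-recalls}) for $r$ sets and $q^{k+1}$ colors. Given $f_1,\ldots,f_q$, put $S(H)=\{f_1(H),\ldots,f_q(H)\}$.

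Suppose that $S(H)$ fails to avoid $D$ for every nonempty $H\subseteq\{1,\ldots,M\}$. Color each such $H$ by a tuple $(i_0,\ldots,i_k)$ with
$$\delta(f_{i_0}(H),\ldots,f_{i_k}(H))\in D\setminus\{0\}.$$
There are $r$ disjoint sets all of whose unions have the same color, and this contradicts (3). Hence some $S(H)$ avoids $D$, and $A_0$ contains a translate $a+S(H)$ with $a\in\N$. So $A_0$ is combinatorially rich.
\end{proof}

\begin{corollary}\label{cor-CR}
\leavevmode
\begin{enumerate}
\item
Some combinatorially rich $C$-set contains no progression of type $(y,y^2)$.
\item
For each $e\ge3$, there is a combinatorially rich $C$-set in which no two distinct elements differ by an $e$-th power.
\item
Every combinatorially rich set has a nonzero square difference if and only if, for every $r$, there are $r$ positive integers whose nonempty subset sums are all squares.
\end{enumerate}
\end{corollary}

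\begin{proof}
The three families are $1$-sparse by Examples \ref{ex-gaps} and \ref{ex-algebraic}, so Theorem \ref{CR} applies. In (1) we can take $r=2$, because $(y+y')^2=y^2+y'^2$ forces $yy'=0$. In (2) we can take $r=2$ by Fermat's Last Theorem \cite{wi}. Item (3) is a restatement of the theorem for the squares.
\end{proof}

\section{Recalls on finite unions and ultrafilters}\label{sec-recalls}

\subsection{Finite unions}

We use Hindman's Theorem \cite{hi74} in its form for sets (see \cite[\S5.2]{hs}).

\begin{itemize}
\item
\textbf{Hindman's Theorem.}
\emph{For every finite coloring of $\Fin(\N)$ there are $H_1<H_2<\ldots$ such that all the sets $\bigcup_{j\in G}H_j$ with $G\in\Fin(\N)$ have the same color.}
\end{itemize}

The finite version follows by compactness. For all $r$ and $s$ there is $M$ such that every $s$-coloring of $\Fin(\{1,\ldots,M\})$ admits $H_1<\ldots<H_r$ whose nonempty unions all have the same color.

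Hindman's Theorem lets us meet finitely many sparseness requirements with a single set $H$.

\begin{lemma}\label{simultaneous}
For $i=1,\ldots,q$, let $E_i\subseteq\Z^{k_i}$ be $d$-sparse, let $c_i\in\Z^{k_i}$, and let $u_i$ be a $d$-system in $\Z^{k_i}$. For every $N$ there is $H\in\Fin(\N)$ with $N<H$ such that, for all $i$,
$$u_i(H)=0\quad\text{or}\quad c_i+u_i(H)\notin E_i.$$
\end{lemma}

\begin{proof}
Otherwise, color each $H$ with $N<H$ by an index $i$ for which the condition fails. By Hindman's Theorem, some $u_i$ has a subsystem $u$ such that $u(G)\neq0$ and $c_i+u(G)\in E_i$ for all $G$. This contradicts the sparseness of $E_i$.
\end{proof}

\subsection{Idempotent ultrafilters}

The following facts are needed only for Corollary \ref{ultrafilter}. Write $\overline A=\{\U\in\beta\N\mid A\in\U\}$, and let $J(\N)$ be the set of ultrafilters all of whose members are $J$-sets.

\begin{itemize}
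\item
\emph{$J(\N)$ is a closed two-sided ideal of $(\beta\N,+)$, and it meets $\overline A$ for every $J$-set $A$. Every member of an idempotent in $J(\N)$ is a $C$-set.} (See \cite{dhs} and \cite[\S\S14.14--14.15]{hs}.)
\item
\emph{If a decreasing sequence of nonempty sets $A_m$ has property (2) of Theorem \ref{main}, then $\bigcap_m\overline{A_m}$ is a subsemigroup of $\beta\N$.} (See \cite[Theorem 4.20]{hs}.)
\item
\emph{Every nonempty closed subsemigroup of $\beta\N$ contains an idempotent.} (See \cite[Theorem 2.5]{hs}.)
\end{itemize}

They show that one ultrafilter accounts for all the negative cases of Theorem \ref{linear}.

\begin{corollary}\label{ultrafilter}
There is an idempotent ultrafilter $\U$ on $\N$, all of whose members are $C$-sets, with the following property. Whenever $P_1,\ldots,P_k\in\P_\infty$ and some $P_i$ has degree at least $2$, some member of $\U$ contains no progression of type $(P_1,\ldots,P_k)$.
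\end{corollary}

\begin{proof}
List the countably many sets $D_\pm$ from the proof of Theorem \ref{linear}, and apply the Main Theorem with $d=1$. By compactness, $J(\N)\cap\bigcap_m\overline{A_m}$ is nonempty. It is a closed subsemigroup, and any idempotent in it is as required.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\subsection{The special case of a $J$-set without square differences}

Let $D$ be the set of positive squares, and list as $S_1,S_2,\ldots$ the finite sets that avoid $D$. Since $D$ has arbitrarily long gaps, we can choose $a_1,a_2,\ldots$ successively so that $A=\bigcup_n(a_n+S_n)\subseteq\N$ still avoids $D$. Given $F\in\Fin(\N^\N)$, apply Lemma \ref{simultaneous} to the systems $f(H)-g(H)$ with $f,g\in F$. We obtain $H$ such that $\{f(H)\mid f\in F\}$ is one of the sets $S_n$. So $A$ is a $J$-set.

A $C$-set must also contain sums of elements from different pieces $a_n+S_n$. A piece added on top of earlier ones must then avoid certain translates of $D$. If we imposed all these restrictions on the $n$-th piece, a given $F$ might be served only by sets that are no longer allowed when their turn comes. We therefore attach to each piece a \emph{level} $\ell_n<n$. The piece is tested only against the first $\ell_n$ pieces, and it may be added only to sums formed from those. Every finite set is listed with every level.

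\subsection{The general case}

Fix a sequence $(S_n,\ell_n)_{n\in\N}$, with $S_n\in\Fin(\Z)$ and $0\le\ell_n<n$, in which every pair $(S,\ell)\in\Fin(\Z)\times(\N\cup\{0\})$ occurs. To obtain one, list every pair infinitely often, and replace $\ell_n$ by $0$ whenever $\ell_n\ge n$.

\smallskip
\emph{Step 1: placing the pieces.}
We recursively choose numbers $a_n\in\N$ and define finite sets
$$W_0=\{0\},\qquad W_n=W_{n-1}\cup(a_n+S_n+W_{n-1}).$$
We require that $a_n+S_n\subseteq\N$ and that the following holds.
\begin{itemize}
\item[$(\dagger)$]
If $0\le j\le n$, if $\boldsymbol\varepsilon\in\{0,1\}^{k_j+1}$ is not constant, and if $\mathbf z\in\Z^{k_j+1}$ has all its entries in $W_{n-1}\cup(S_n+W_{n-1})$, then
$$\delta(\mathbf z)+a_n\,\delta(\boldsymbol\varepsilon)\notin D_j.$$
\end{itemize}
There are finitely many such triples $(j,\boldsymbol\varepsilon,\mathbf z)$. Let $f(t)=t$. Each map $H\mapsto f(H)\,\delta(\boldsymbol\varepsilon)$ is a $d$-system that never vanishes. By Lemma \ref{simultaneous}, there are arbitrarily large numbers $a_n=f(H)$ satisfying $(\dagger)$, so the choice is possible.

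\smallskip
\emph{Step 2: the sets $A_m$.}
Call $S\in\Fin(\Z)$ \emph{$\ell$-good} if the following holds.
\begin{itemize}
\item[$(\ddagger)$]
If $0\le j\le\ell$, $\mathbf s\in S^{k_j+1}$ and $\mathbf w\in W_\ell^{k_j+1}$, then
$$\delta(\mathbf s)=0\quad\text{or}\quad\delta(\mathbf w)+\delta(\mathbf s)\notin D_j.$$
\end{itemize}
An index $n$ is \emph{active} if $S_n$ is $\ell_n$-good. An \emph{$m$-chain} is a finite sequence of active indexes $n_1,\ldots,n_r$ such that
$$m\le\ell_{n_1}<n_1\le\ell_{n_2}<n_2\le\ldots\le\ell_{n_r}<n_r.$$
A \emph{sum along} this chain is a number $\sum_{i=1}^r(a_{n_i}+s_i)$ with $s_i\in S_{n_i}$. Such a sum belongs to $W_{n_r}$. The only sum along the empty chain is $0$. Define
$$A_m:=\{\text{sums along nonempty $m$-chains}\}\subseteq\N.$$

Clearly $A_{m+1}\subseteq A_m$. An $m$-chain ending in $n$, followed by an $n$-chain, is an $m$-chain. This proves item (2) of the Main Theorem. Since $W_0=\{0\}$, a set is $0$-good exactly when it avoids $D_0$. This proves item (3).

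\smallskip
\emph{Step 3: $A_m$ avoids $D_j$ for $j\le m$.}
Put $k=k_j$. Let $x_0,\ldots,x_k$ be sums along given $m$-chains, some of which may be empty. Let $n$ be the largest index in these chains, with $n=0$ if all are empty. We show by induction on $n$ that $\delta(\mathbf x)\notin D_j\setminus\{0\}$.

If $n=0$, then $\delta(\mathbf x)=0$. If $n>0$, then $n$ is active and $j\le m\le\ell_n<n$. There are two cases.

Suppose that $n$ occurs in some of the chains but not in all. Let $\varepsilon_i=1$ if $n$ occurs in the chain of $x_i$, and $\varepsilon_i=0$ otherwise. Then $\mathbf x=\mathbf z+a_n\boldsymbol\varepsilon$, where each $z_i$ belongs to $W_{n-1}$ or to $S_n+W_{n-1}$. By $(\dagger)$, we have $\delta(\mathbf x)\notin D_j$.

Suppose instead that $n$ occurs in all the chains. Then $x_i=a_n+s_i+w_i$, where $s_i\in S_n$ and $w_i$ is a sum along an $m$-chain whose indexes are at most $\ell_n$. In particular $w_i\in W_{\ell_n}$, and
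$$\delta(\mathbf x)=\delta(\mathbf w)+\delta(\mathbf s).$$
If $\delta(\mathbf s)\neq0$, then $\delta(\mathbf x)\notin D_j$, because $S_n$ is $\ell_n$-good. If $\delta(\mathbf s)=0$, then $\delta(\mathbf x)=\delta(\mathbf w)$, and the inductive hypothesis applies to $\mathbf w$. This proves item (1).

\smallskip
\emph{Step 4: there are enough active indexes.}
We claim the following.
\begin{itemize}
\item[$(\star)$]
For all $T\in\Fin(\P_d)$, $F\in\Fin(\N^\N)$ and $\ell,N\ge0$, there are $H\in\Fin(\N)$ with $N<H$ and an active index $n$ such that $\ell_n=\ell$ and
$$S_n=\{P(f(H))\mid P\in T,\ f\in F\}.$$
\end{itemize}
For each $j\le\ell$, each $\mathbf w\in W_\ell^{k_j+1}$, and each choice of pairs $(P_i,f_i)\in T\times F$ for $0\le i\le k_j$, consider the set $D_j$, the vector $\delta(\mathbf w)$, and the $d$-system
$$H\mapsto\delta\bigl(P_0(f_0(H)),\ldots,P_{k_j}(f_{k_j}(H))\bigr).$$
Apply Lemma \ref{simultaneous} to these finitely many triples. We obtain $H$ with $N<H$ such that $S=\{P(f(H))\mid P\in T,\ f\in F\}$ is $\ell$-good. Any $n$ with $(S_n,\ell_n)=(S,\ell)$ satisfies $(\star)$.

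\smallskip
\emph{Step 5: $A_m$ is a $C^d$-set.}
We follow the recursion on finite sets of sequences used in \cite{dhs,glp}. Fix $T\in\Fin(\P_d)$. By recursion on $|F|$, we define a set $H(F)$ and an active index $n(F)$ for every $F\in\Fin(\N^\N)$, and we put $\alpha(F):=a_{n(F)}$.

Assume that this has been done for all nonempty proper subsets of $F$. Let $Y$ be the finite set consisting of $0$ and of all the numbers $\sum_{i=1}^rf_i(H(G_i))$, where $G_1\subsetneq\ldots\subsetneq G_r\subsetneq F$ and $f_i\in G_i$. Let $T'\in\Fin(\P_d)$ consist of the polynomials
$$z\mapsto P(y+z)-P(y)\qquad(P\in T,\ y\in Y).$$
Choose $\ell\ge m$ and $N$ such that $\ell\ge n(G)$ and $N\ge\max H(G)$ for all nonempty $G\subsetneq F$. Let $H(F)$ and $n(F)$ be given by $(\star)$ for $T'$, $F$, $\ell$ and $N$. Then $H(G)<H(F)$ whenever $G\subsetneq F$.

Finally, let $P\in T$, let $G_1\subsetneq\ldots\subsetneq G_r$, and let $f_i\in G_i$. By the choice of the levels, $n(G_1),\ldots,n(G_r)$ is an $m$-chain. Put $y_0=0$ and $y_i=y_{i-1}+f_i(H(G_i))$. The number $y_{i-1}$ belongs to the set $Y$ used for $G_i$, and so
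$$s_i:=P(y_i)-P(y_{i-1})\in S_{n(G_i)}.$$
Since $P(0)=0$, we conclude that
$$\sum_{i=1}^r\alpha(G_i)+P(y_r)=\sum_{i=1}^r\bigl(a_{n(G_i)}+s_i\bigr)\in A_m.$$
This completes the proof of the Main Theorem. \qed

\section{Open questions}

\begin{enumerate}
\item
For $d\ge2$, is the set of $(d+1)$-th powers $d$-sparse? A positive answer would give a $C^d$-set without $(d+1)$-th power differences. The classes in Theorem \ref{hierarchy} would then be separated by patterns with only two points, as they are for $d=1$.

\smallskip
\item
Is there a combinatorially rich set without square differences? By Corollary \ref{cor-CR} this is a Diophantine question. The answer is positive if there is no perfect cuboid, which is the case $r=3$. It is also positive under the Bombieri--Lang conjecture, which bounds the dimension of Hilbert cubes in the squares (see \cite{cg}).

\smallskip
\item
Corollary \ref{criterion} concerns all the translates of $D$ at once. Which individual sets $D\subseteq\Z$ are avoided by some $J$-set, or by some $C$-set? By Remark \ref{bohr}, it is not enough that $D$ contain no IP-set.
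\end{enumerate}

\end{document}
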